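# Grid Hamiltonicity: Paths in Solid Grids and in Grids with Few Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finding a Hamiltonian cycle or path in an induced subgraph of the square grid is NP-hard. In 1997, Umans and Lenhart showed that the cycle problem is solvable in polynomial time when the graph is *solid*, that is, has no holes. The path problem on solid grid graphs has remained open, as has the complexity of both problems on grid graphs with a bounded number of holes. We resolve these questions. First, we give a polynomial-time algorithm for Hamiltonian Path on solid grid graphs, with or without prescribed endpoints. Second, we solve both problems in time $2^{O(h)}n^{h/2+O(1)}$ on $n$-vertex grid graphs with $h$ holes of arbitrary shapes and sizes. Consequently, embedding a path or a cycle into a region of the grid is in XP parameterized by the number of holes plus the number of points left unused. All of these results follow from one theorem: in any grid graph, the number of cycles of a 2-factor can be minimized in cubic time once the flux around each hole is fixed.

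## 1 Introduction

In this paper, a *grid graph* is a finite induced subgraph of the integer lattice $\mathbb Z^2$. A *hole* of a grid graph is a bounded face that is not a unit square, and a grid graph without holes is *solid*.

Gupta, Sa'ar and Zehavi [5] studied the classical and parameterized complexity of embedding a graph, with edges of unit length, into a rectangular portion of the lattice. There, the container is simple and the difficulty comes from the graph to be embedded. Part of their motivation is that grid graphs admit algorithms that general graphs do not, and the algorithm of Umans and Lenhart [13] is among their examples. We study the opposite end of the embedding problem, where the graph to be embedded is a path or a cycle and the container is an arbitrary grid graph. When no point may be left unused, these are the Hamiltonian Path and Hamiltonian Cycle problems.

Itai, Papadimitriou and Szwarcfiter [6] proved that both problems are NP-complete on grid graphs, and solved them on rectangles. Umans and Lenhart [13] gave an $O(n^4)$-time algorithm for Hamiltonian Cycle on solid grid graphs. We refer to [1] for related classes and other lattices.

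For Hamiltonian Path on solid grid graphs, algorithms were known only for special shapes, such as L-shaped and C-shaped graphs, and the general question is posed in [7, 8]. The usual reductions from paths to cycles do not help, since an edge that joins the endpoints destroys solidity and, in general, planarity. Graphs with holes have likewise been treated one shape at a time, for example rectangles with a rectangular hole [9] and, very recently, rectangles with stacked triangular holes [4]. For embedding paths and cycles of a given length, an exact solution is known for rectangles [2], and a constant-factor approximation of the longest cycle is known for solid grid graphs [3].

### Our Contribution and Main Proof Ideas

***I. Classical Complexity: Hamiltonian Paths.*** Our first result answers the question on solid grid graphs. Throughout, $n$ is the number of vertices of the input graph, and all algorithms return a solution when one exists.

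**Theorem 1.1.** *On solid grid graphs, Hamiltonian Path is solvable in time $O(n^4)$ when the endpoints are prescribed, and in time $O(n^6)$ otherwise.*

***II. Parameterized Complexity: Holes and Unused Points.*** A parameterized problem is in XP if it is solvable in polynomial time for every fixed value of the parameter. We show that both Hamiltonicity problems are in XP parameterized by the number of holes. For $h=0$, this also improves the running time for cycles to $O(n^3)$.

**Theorem 1.2.** *On grid graphs with $h$ holes, Hamiltonian Cycle is solvable in time $2^{O(h)}n^{h/2+3}$, and Hamiltonian Path with prescribed endpoints is solvable in time $2^{O(h)}n^{h/2+4}$.*

**Corollary 1.3.** *Given a grid graph $G$ with $h$ holes and an integer $k$, one can decide in time $2^{O(h+k)}n^{(h+3k)/2+6}$ whether the path, or the cycle, on $n-k$ vertices embeds into $G$.*

By [6], a running time polynomial in both $n$ and $h$ is impossible unless P = NP. We do not determine whether $h$ can be removed from the exponent of $n$.

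***III. Minimizing the Number of Cycles.*** A *factor* is a 2-factor, possibly using one additional edge that joins the two prescribed endpoints. Two factors are *equivalent* if their difference is an integer combination of alternating unit squares. Formal definitions are given in Section 2. Factors fall into few equivalence classes when there are few holes, so the results above reduce to the following theorem, which places no restriction on the holes.

**Theorem 1.4.** *Given a factor $F$ of a grid graph, one can compute in time $O(n^3)$ a factor with the minimum number of cycles among all factors equivalent to $F$.*

From Umans and Lenhart [13] we take the strategy of improving a 2-factor, and the *alternating strips* with which this is done. Our links and relays are versions of their odd and even strips. The enumeration of classes uses the standard description of planar flows by face potentials [10, 12].

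The new ingredients are the search for an improvement and the certificate that is obtained when the search fails. The search repeatedly splits a cycle in two. Each split creates an edge, called a *pivot*, that can later pay for one merge in either of two places. This resembles the growth of an augmenting tree in matroid intersection [11]. If the search finds one further merge, then all the merges can be arranged to be disjoint, and the number of cycles drops. Otherwise, the pivots certify optimality. To prove this, we slide them toward an arbitrary competing factor, show that sliding preserves the certificate, and conclude with a count over cuts.

Neither argument uses the global shape of the graph, or the fact that cycles in the plane have an inside and an outside. This is what allows us to handle holes, and to close a path by an edge that crosses the drawing.

## 2 Preliminaries

**Grid Graphs.** Let $G$ be a connected grid graph. A *cell* is a unit square of the lattice. It is *full* if its four corners belong to $G$, in which case so do its four edges.

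**Factors.** To treat paths and cycles together, we allow $G$ to come with two *terminals* $s,t$ satisfying $\|s-t\|_\infty\ge4$. Each terminal then comes with a *stub*, which is a lattice edge joining it to a point outside $G$. By the distance condition, the corners of a $3\times3$ block of cells include at most one terminal.

**Definition 2.1 (Factor).** A *factor* is a set $F$ consisting of the stubs, if any, and of edges of $G$, such that every vertex of $G$ is incident with exactly two members of $F$. We regard the stubs as the two halves of one edge $st$. Thus $F$ partitions $V(G)$ into cycles, and $c(F)$ denotes their number.

A factor with $c(F)=1$ is a Hamiltonian cycle, or a Hamiltonian $s$–$t$ path if there are terminals. A lattice edge is *used* if it belongs to $F$ and *unused* otherwise, and we call this its *status*. We repeatedly use the fact that every vertex of $G$ has two used and two unused edges.

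An edge of $G$ is *crossing* if its endpoints lie on different cycles. Crossing edges are unused. A used edge of $G$ is *straight* if the two edges that extend it along its line are used. Equivalently, the four perpendicular edges at its endpoints are unused.

**Definition 2.2 (Switch).** A *switch* is a full cell with two opposite used edges and two unused edges. To *flip* it is to change the status of its four edges. A switch is *merging* if it has a crossing edge.

Flipping a merging switch merges two cycles. Flipping any other switch either splits one cycle in two or leaves the vertex sets of all cycles unchanged. The next observation is where it matters that $G$ is an induced subgraph.

**Observation 2.3.** *Suppose that a cell has a crossing edge, and that its two edges perpendicular to this edge are used and are not stubs. Then the cell is a merging switch.*

*Proof.* All four corners belong to $G$. The fourth edge is also crossing, and so it is unused. ∎

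**Equivalence.** We identify a factor with its characteristic vector. For a full cell $c$, let $\chi_c$ equal $1$ on the vertical edges of $c$, $-1$ on its horizontal edges, and $0$ elsewhere.

**Definition 2.4 (Equivalent Factors).** Factors $F$ and $H$ are *equivalent* if $H-F=\sum_c a(c)\chi_c$ for some integers $a(c)$, where $c$ ranges over the full cells. We put $a(c)=0$ when $c$ is not full.

Flipping a switch yields an equivalent factor.

## 3 Strips and Pivots

Throughout this section, we fix a factor $F$.

### 3.1 Strips

**Definition 3.1 (Strip).** Let $c_0$ be a full cell with a used edge $e_0$. Suppose that the two edges of $c_0$ perpendicular to $e_0$ are unused, and that at least one of them is crossing. Let $c_0,c_1,\ldots$ be the consecutive cells of the row or column that leads away from $e_0$, and let $\ell$ be the first index such that $c_\ell$ is a switch or is not full. Then $(c_0,\ldots,c_\ell)$ is a *strip*. It is

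- *blocked* if $c_\ell$ is not full;
- a *link* if $c_\ell$ is a switch and $\ell$ is even;
- a *relay* if $c_\ell$ is a switch and $\ell$ is odd.

The edges of $c_i$ parallel to $e_0$ are its *entry rung* $e_i$ and its *exit rung* $e_{i+1}$. The other two edges are its *rails*. The *side cells* of $c_i$ are the two cells across its rails. The edges of a strip are all edges of its cells, used or not. See Figure 1.

```
   o   o---o   o---o   o          o---o   o---o   o---o
   |       |       |   |                  |       |
   o   o---o   o---o   o          o---o   o---o   o---o
   e0  e1  e2  e3  e4  e5
       (a) a link                  (b) after flipping the link

   o   o---o   o---o              o   o---o   o   o
   |       |                      |       |   |   |
   o   o---o   o---o              o   o---o   o   o
   e0  e1  e2  e3  e4
       (c) a relay                 (d) after flipping its last cell
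```
*Figure 1. Only used edges are drawn. In (d), the rung $e_3$ is a pivot.*

**Observation 3.2.** *Let $c_i$ be a full cell of a strip. If $i$ is even, its entry rung is used and its rails are unused. If $i$ is odd, its entry rung is unused and its rails are used. If $i<\ell$, its two rungs have different status.*

*Proof.* We use induction on $i$. If $i<\ell$, then $c_i$ is not a switch, so $e_{i+1}$ has the same status as the rails of $c_i$. Each endpoint of $e_{i+1}$ thus has two edges of this status. Hence the rails of $c_{i+1}$ have the other status. ∎

We call the cells of a strip *even* or *odd* according to their index. If a full cell of a strip has a crossing rail, then it is even, and the suffix starting at it is again a strip. Every merging switch is a link with one cell.

In a link, the endpoints of $e_0$ lie on one cycle and the endpoints of $e_1$ lie on another. In particular, both rails of $c_0$ are crossing. We say that the link *joins* these two cycles.

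**Lemma 3.3.** *Suppose that $m$ pairwise edge-disjoint links, viewed as edges between the cycles they join, form a forest. Then one can compute an equivalent factor with $c(F)-m$ cycles.*

*Proof.* Consider one link, and flip $c_\ell,c_{\ell-1},\ldots,c_0$ in this order. Each is a switch when its turn comes. The net effect is to change the status of $e_0$, of $e_{\ell+1}$ and of all rails.

For each odd $i\le\ell+1$, the endpoints of $e_i$ were connected by a path of used edges within the link. For $i\ge3$, they are still so connected afterwards. The path for $i=1$ and the edge $e_0$ are replaced by the rails of $c_0$. Hence the two joined cycles merge. Apart from this merge, only the endpoints of $e_2,e_4,\ldots,e_\ell$ can move to another cycle.

These endpoints have both of their used edges in the link. On the other hand, each corner of the first cell of another link has a used edge in that other link, so it does not move. We can therefore flip the links one after another, and each flip merges two cycles. ∎

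### 3.2 Contacts Between Strips

Let $A=(c_0,\ldots,c_\ell)$ be a link, and fix one of its two sides. Denote by $d_i$ the side cell of $c_i$ on this side, and by $e_i'$ the edge that extends $e_i$ on this side.

**Lemma 3.4.**
1. *For $1\le i\le\ell$, the edge $e_i'$ is used if and only if $i$ is odd.*
2. *Let $N$ be an unblocked strip that is parallel to $A$ and contains some $d_i$. Then $N$ contains $d_0$. If $i\ge1$, then $N$ runs in the direction opposite to $A$.*

*Proof.* For $1\le i\le\ell$, the common endpoint of $e_i$ and $e_i'$ is incident with exactly one used rail of $A$. Hence exactly one of $e_i,e_i'$ is used, which proves (1).

For (2), let $i\ge1$. The cells $c_i$ and $d_i$ share a rail, so $d_i$ is even in $N$ exactly when $i$ is even. By (1) and Observation 3.2, the edge $e_i'$ has the wrong status to be the entry rung of $d_i$. It is therefore the exit rung, and the two rungs of $d_i$ have different status. Thus $d_i$ is not a switch, and $N$ continues to $d_{i-1}$. The claim follows by induction. ∎

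**Lemma 3.5.** *If two links share an edge, then one of the following holds.*

- (a) *They have the same last cell.*
- (b) *They are parallel, lie in adjacent rows or columns, and share a rail.*
- (c) *They lie on opposite sides of a common rung, which is straight and is the first or last rung of each of them.*

*Proof.* Suppose first that the links $A$ and $N$ are perpendicular. Without loss of generality, the shared edge is a rail of $c_i\in A$ and a rung of $N$.

If $N$ contains $c_i$, then the rungs of $c_i$ in $A$ are rails of $N$, so they have the same status. Hence $i=\ell$ and both are used. Now $c_\ell$ is a switch that is odd in $N$, which is impossible in a link.

Otherwise, $N$ contains $d_i$ but not $c_i$. The shared edge is then the first or last rung of $N$, so it is used and $i$ is odd. By Lemma 3.4(1), the rails $e_i',e_{i+1}'$ of $N$ have different status, a contradiction.

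So the links are parallel. If they lie in adjacent rows or columns, then (b) holds. If they share a cell and run in the same direction, then (a) holds. If they share a cell and run in opposite directions, then both rungs of that cell are entry rungs and have the same status. The cell is then a switch, and again (a) holds. In the remaining case, the links meet end to end at a used rung. Both cells at that rung have unused rails, so the rung is straight and (c) holds. ∎

### 3.3 Pivots

**Definition 3.6 (Pivot).** A *pivot* is a used edge $r$ such that both cells containing $r$ are switches. A strip *belongs to* $r$ if it contains one of these two cells. A *pivot set* is a set $R$ of pivots, no two of which lie in a common cell. A strip is *free* with respect to $R$ if it is not blocked and belongs to no pivot of $R$.

**Observation 3.7.** *Every pivot $r$ is straight. A strip that belongs to $r$ is a link, and, unless it has only one cell, $r$ is its last rung.*

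*Proof.* The edges of the two switches that are perpendicular to $r$ are unused, so $r$ is straight. A strip that contains a switch ends there, so $r$ is a used edge of its last cell $c_\ell$.

If $\ell$ were odd, then $r$ would be a rail of $c_\ell$, extended by an unused rail of $c_{\ell-1}$. If $\ell\ge2$ were even and $r=e_\ell$, then $r$ would meet the used rails of $c_{\ell-1}$. Both contradict straightness. ∎

We orient a one-cell link that belongs to $r$ so that $r$ is its last rung. Every link that belongs to $r$ then approaches it from one of its two sides.

## 4 A Certificate of Optimality

**Definition 4.1 (Certificate).** A *certificate* is a pair $(B,R)$, where $B$ is a factor and $R$ is a pivot set of $B$, such that

1. no strip of $B$ is free, and
2. each $r\in R$ has a link belonging to it on each of its two sides.

Its *value* is $c(B)-|R|$.

We will show that the value is a lower bound on the number of cycles of every factor equivalent to $B$. We begin with the operation that moves a pivot.

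Let $(B,R)$ be a certificate, and let $A=(c_0,\ldots,c_\ell)$ be a link with $\ell\ge2$ that belongs to $r\in R$. To *slide $r$ along $A$* is to flip $c_\ell$ and then $c_{\ell-1}$. Let $B'$ be the resulting factor, let $r'=e_{\ell-1}$, and let $R'=(R\setminus\{r\})\cup\{r'\}$. See Figure 2.

```
   o   o---o   o   o              o   o   o---o   o
   |       |   |   |      ==>     |   |   |       |
   o   o---o   o   o              o   o   o---o   o
               r                      r'
```
*Figure 2. A slide. The cells are $c_{\ell-2},c_{\ell-1},c_\ell$ and the other cell at $r$.*

**Lemma 4.2.** *The pair $(B',R')$ is a certificate of the same value as $(B,R)$.*

*Proof.* The slide replaces $r$ by a three-edge path through the endpoints of $e_\ell$, and replaces a three-edge path through the same two vertices by $r'$. Thus $c(B')=c(B)$, and only these two vertices can change their cycle.

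Let $c_{\ell+1}$ be the other cell at $r$. Call the following eight cells *affected*: $c_{\ell-2},c_{\ell-1},c_\ell,c_{\ell+1}$, and the side cells of $c_{\ell-1}$ and $c_\ell$. In every other cell, the edges keep their status and the corners keep their cycles. Hence a strip without affected cells is a strip of $B$ if and only if it is a strip of $B'$.

The edge $r'$ is a pivot of $B'$, and $(c_0,\ldots,c_{\ell-2})$ is a link belonging to it. On the other side, take a link of $B$ that belongs to $r$ and ends at $c_{\ell+1}$. Extending it by $c_\ell,c_{\ell-1}$ gives a link of $B'$ that belongs to $r'$. Sliding $r'$ along this link restores $B$, with the same affected cells. So the roles of $(B,r)$ and $(B',r')$ are symmetric in the following claim, whose proof does not use Condition 1.

**Claim.** *Every unblocked strip of $B$ that does not belong to $r$ has a suffix that is a strip without affected cells. The same holds for $B'$ and $r'$.*

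*Proof of the claim.* Let $N$ be such a strip of $B$. It contains neither $c_\ell$ nor $c_{\ell+1}$.

Suppose that it contains $c_{\ell-2}$ or $c_{\ell-1}$. The two rungs of this cell in $A$ have different status, so $N$ is parallel to $A$. By Observation 3.2 it has the same direction, and so it continues to $c_\ell$, a contradiction.

Suppose next that $N$ contains a side cell $d_{\ell-1}$ or $d_\ell$. By Lemma 3.4(1) and the straightness of $r$, the edges $e'_{\ell-1},e'_\ell,e'_{\ell+1}$ are used, unused and used, respectively. Hence $N$ is parallel to $A$. By Lemma 3.4(2), it runs in the opposite direction and contains $d_0$. The cell $d_0$ shares a crossing rail with $c_0$, so the suffix of $N$ from $d_0$ is a strip. Since $\ell\ge2$, this suffix has no affected cell.

In all other cases, $N$ itself has no affected cell. ◁

By the claim, every other pivot of $R$ has, on each side, a link without affected cells. It therefore remains a pivot and keeps these links in $B'$. The two cells at $r'$ were not switches in $B$, so they contain none of these pivots. Thus $R'$ is a pivot set and Condition 2 holds.

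Finally, a free strip of $B'$ would have a suffix without affected cells. This suffix would be a free strip of $B$, so Condition 1 holds as well. ∎

**Lemma 4.3.** *In a certificate $(B,R)$, every full cell that has a crossing edge also has a used edge.*

*Proof.* Suppose that a full cell $g$ has a crossing edge and no used edge. Then $g$ has at least two crossing edges, and at each corner of $g$ both edges outside $g$ are used.

At most one corner of $g$ is a terminal, and its stub lies in only one of the four cells adjacent to $g$. By Observation 2.3, the cell across some crossing edge of $g$ is therefore a merging switch. Each of its used edges is extended by an unused edge of $g$, so neither is a pivot. This switch is a free link, a contradiction. ∎

**Lemma 4.4.** *If $(B,R)$ is a certificate and $H$ is equivalent to $B$, then $c(H)\ge c(B)-|R|$.*

*Proof.* Write $H-B=\sum_c a(c)\chi_c$. Among all certificates of the given value whose factor is equivalent to $H$, and all such representations, we may assume that ours minimizes $\sum_c|a(c)|$.

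For a strip $(c_0,\ldots,c_\ell)$ of $B$, put $a_i=a(c_i)$ if its rails are vertical, and $a_i=-a(c_i)$ otherwise. For $i<\ell$ we have
$$H(e_{i+1})=B(e_{i+1})-a_i-a_{i+1}.$$
If $i$ is even, then $B(e_{i+1})=0$, and $H(e_{i+1})\ge0$ gives $a_i\le-a_{i+1}$. If $i$ is odd, then $B(e_{i+1})=1$, and $H(e_{i+1})\le1$ gives $-a_i\le a_{i+1}$. Hence
$$a_0\le-a_1\le a_2\le\cdots\le(-1)^\ell a_\ell. \tag{1}$$

Call the strip *positive* if $a_0\ge1$. A blocked strip has $a_\ell=0$, so it is not positive. Since no strip is free, every positive strip is a link that belongs to some $r\in R$.

If such a link had $\ell\ge2$, then (1) would give $a_\ell\ge1$ and $a_{\ell-1}\le-1$. Sliding $r$ along it decreases $a_\ell$ by one and increases $a_{\ell-1}$ by one. By Lemma 4.2, this contradicts minimality.

So every positive strip is a single merging switch at a pivot of $R$. The two cells at a pivot $r$ cannot both be positive, since then $H(r)\le1-1-1<0$. Thus at most $|R|$ cells form positive strips.

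Let $\Gamma$ be the graph whose vertices are the cycles of $B$ and whose edges are these switches. It has at least $c(B)-|R|$ components. Let $S\subseteq V(G)$ be the union of the cycles in one component, and let $\delta(S)$ be the set of edges of $G$ leaving $S$. No edge of $\delta(S)$ is used in $B$, so
$$|H\cap\delta(S)|=\sum_c a(c)\sum_{e\in\delta(S)}\chi_c(e).$$

The inner sum vanishes unless exactly two edges of $c$ lie in $\delta(S)$ and they are opposite. By Lemma 4.3, such a cell has a used edge. It is therefore the first cell of a strip having these two edges as rails, and it contributes $2a_0$. By the choice of $S$, this strip is not positive.

It follows that $H$ uses no edge of $\delta(S)$. The terminals lie on one cycle of $B$, so the edge $st$ does not leave $S$ either. Hence every component of $\Gamma$ contains a cycle of $H$ of its own. ∎

## 5 A Polynomial-Time Algorithm for One Equivalence Class

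In this section we prove Theorem 1.4. The algorithm works in phases. A phase takes a factor $F$, and either returns an equivalent factor with fewer cycles or finds a certificate of value $c(F)$.

**Algorithm.** Set $F_0=F$, $R_0=\emptyset$ and $q=0$, and repeat the following steps. Freeness is with respect to $R_q$.

1. If $F_q$ has no free strip, stop and declare $F$ optimal.
2. If $F_q$ has a free link, *augment* (Lemma 5.3) and stop.
3. Otherwise, increase $q$ by one. Let $A_q$ be a shortest free strip of $F_{q-1}$, which is a relay. Let $z_q$ be its last cell, and let $r_q$ be the entry rung of $z_q$. Obtain $F_q$ from $F_{q-1}$ by flipping $z_q$, and set $R_q=R_{q-1}\cup\{r_q\}$.
4. If this flip did not split a cycle, *augment* and stop.

The switch $z_q$ is not merging in $F_{q-1}$, since otherwise it would be a free link by itself. Thus each flip either splits a cycle or preserves the vertex sets of all cycles, and the latter can happen only at the last flip. In particular, a crossing edge stays crossing during the phase.

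Let $A_j^+$ be $A_j$ without its last cell. In $F_j$, the edge $r_j$ is a pivot and $A_j^+$ is a link belonging to it; see Figure 1(d). If the flip split a cycle, then $z_j$ is a link belonging to $r_j$ on the other side. We call these links the *options* of $r_j$.

### 5.1 The Options Survive

**Lemma 5.1.** *The cell $z_q$ shares no edge with $A_1,\ldots,A_{q-1}$. Consequently, all options remain links in $F_q$, and $R_q$ is a pivot set of $F_q$.*

*Proof.* We use induction on $q$, and argue in $F_{q-1}$. There, $z_q$ is a non-merging switch that contains no pivot of $R_{q-1}$. Neither of its used edges is straight, because each is extended by an unused rail of the preceding cell of $A_q$.

Suppose that $z_q$ shares an edge with an option $(c_0,\ldots,c_\ell)$ of an earlier pivot. There are four cases.

- If $z_q$ lies in the option or across its last rung, then it contains that pivot.
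- If $z_q$ lies across the first rung, then that rung is a straight used edge of $z_q$.
- If $z_q=d_0$, then it has a crossing edge.
- If $z_q=d_i$ with $i\ge1$, then its opposite edges $e_i',e_{i+1}'$ have different status. This follows from Lemma 3.4(1) and, for $i=\ell$, from the straightness of the pivot.

Each case is a contradiction. Hence the earlier options and pivots survive the flip.

The two cells at $r_q$ contain no earlier pivot. Indeed, one of them is $z_q$, and the other was not a switch in $F_{q-1}$. ∎

### 5.2 Augmentation

We represent a link by a crossing rail of its first cell. For $A_j^+$, we take a rail that is already crossing in $F_{j-1}$.

**Lemma 5.2.** *Suppose that the first $j$ flips all split a cycle, and let $x$ be a crossing edge of $F_j$. One can choose one option for each of $r_1,\ldots,r_j$ so that these options, together with $x$, form a forest on the cycles of $F_j$.*

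*Proof.* We use induction on $j$. The case $j=0$ is trivial. The cycles of $F_{j-1}$ arise from those of $F_j$ by merging the two cycles that $z_j$ joins.

If $x$ is crossing in $F_{j-1}$, choose $z_j$ and apply induction to $x$. Otherwise, $x$ joins the same two cycles as $z_j$. Then choose $A_j^+$ and apply induction to its representative rail.

In both cases, we have an edge between these two cycles whose contraction leaves a forest. ∎

**Lemma 5.3.** *When the algorithm augments, one can compute a factor equivalent to $F$ with $c(F)-1$ cycles.*

*Proof.* All statements refer to $F_q$ unless said otherwise. We choose a family of links that forms a forest, and then show that it is edge-disjoint.

**Choosing the links.** If we augment in Step 4, then $c(F_q)=c(F)+q-1$. We choose $A_q^+$, and apply Lemma 5.2 with $j=q-1$ to its representative rail. This gives a forest of $q$ links.

If we augment in Step 2, then $c(F_q)=c(F)+q$. We first pick a free link $N$, as follows. For $q\ge1$, call the rung of $z_q$ opposite to $r_q$ its *outer rung*.

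- If $q=0$, or if the outer rung is not straight, let $N$ be a shortest free link.
- Otherwise, consider the $3\times3$ block of cells centered at $z_q$. The line through the midpoints of the rungs of $z_q$ divides its sixteen corners into two halves. Choose a half without a terminal, and let $N$ be the side cell of $z_q$ in that half. Both rungs of $z_q$ are straight, so $N$ is a merging switch by Observation 2.3. It does not contain $r_q$, and it contains no earlier pivot by Lemma 5.1. Hence it is free.

Applying Lemma 5.2 to a rail of the first cell of $N$ gives a forest of $q+1$ links. In the second case, $N$ and $z_q$ join the same cycles, so $z_q$ is not chosen.

In both steps, exactly one option of every pivot is chosen, and
$$\text{if the outer rung of } z_q \text{ is straight, then } z_q \text{ is not chosen.} \tag{2}$$
By Lemma 3.3, it remains to show that the chosen links are pairwise edge-disjoint. We exclude the three contacts of Lemma 3.5.

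**Contact (a).** The last cell of an option contains its own pivot and no other pivot of $R_q$. The last cell of $N$ contains none. So the chosen links have distinct last cells.

**Contact (b).** Order the chosen options by the index of their pivot, and put $N$ last. Suppose that a link $L$ shares a rail with an earlier link $O$. By Lemma 5.1, $L$ is not one of the cells $z_j$. So it is some $A_j^+$, or it is $N$.

By Lemma 3.4(2), $L$ contains a side cell of the first cell of $O$. The rail shared by these two cells was already crossing when $L$ was selected, that is, in $F_{j-1}$ if $L=A_j^+$, and in $F_q$ if $L=N$.

At that time, only the first cell of $L$ had a crossing rail. Indeed, either $L$ is a single cell, or it was obtained from a shortest free strip or link, and a later crossing rail would give a shorter free suffix.

Thus the first cells of $L$ and $O$ share a rail. The two links then join the same cycles, which is impossible in a forest.

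**Contact (c).** Suppose that chosen links $O$ and $O'$ meet end to end at a straight rung $e$. Then $e\notin R_q$, since otherwise both links would belong to $e$.

At least one of the two, say $O=(c_0,\ldots,c_\ell)$, is an option. Its last rung is its pivot, so $e=e_0$. By (2), $O$ is not $z_q$. Hence the rails of $c_0$ are crossing already in $F_{q-1}$.

On either side of $O$, the edge $e_0'$ is used because $e_0$ is straight. The edge $e_1'$ is used as well, by Lemma 3.4(1) if $\ell\ge2$, and by the straightness of the pivot if $\ell=0$. By Observation 2.3, a side cell of $c_0$ is therefore a merging switch unless one of the two corners that it shares with $c_0$ is a terminal. So at least one side cell $d$ of $c_0$ is a merging switch. We examine any such $d$.

*The cell $d$ contains no pivot of $R_q$.* Suppose that $e_0'\in R_q$. The chosen option of this pivot contains one of the two cells at $e_0'$. It therefore has contact (b) with $O$ or with $O'$, which we have excluded.

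Suppose instead that $e_1'\in R_q$. This edge is straight, so $e_1$ is used. Thus $\ell=0$ and $e_1$ is the pivot of $O$. The two cells at $e_1$ are side cells of the two cells at $e_1'$. This contradicts Lemma 5.1, applied to the later of these two pivots.

*The cell $z_q$ lies across $e_0'$ from $d$.* The factor $F_{q-1}$ had no free link. So $d$ shares an edge with $z_q$, as otherwise it would have been one. Also $d\ne z_q$, because $z_q$ contains a pivot.

The shared edge is not a rail of $d$. Indeed, the rails of $d$ are crossing in $F_{q-1}$, whereas the corners of $z_q$ lie on one cycle of $F_{q-1}$. So the shared edge is $e_0'$ or $e_1'$. It is used and is not in $R_q$, so it is the outer rung of $z_q$. It lies in two switches, so it is straight.

In particular, $A_q$ lies in the row or column of $d$, parallel to $O$, and so $O$ is an option of some $r_j$ with $j<q$. If the shared edge were $e_1'$, then $z_q$ would be a side cell of the cell of $A_j$ across $e_1$ from $c_0$. This contradicts Lemma 5.1. Hence the shared edge is $e_0'$.

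*Conclusion.* The cell of $O'$ at $e_0$ is now a side cell of $z_q$. By Lemma 5.1, $O'$ is not an option of an earlier pivot. By its position, it is not an option of $r_q$. Thus $O'=N$. Since the outer rung of $z_q$ is straight, $N$ was chosen in a half of the block that has no terminal.

The cell $c_0$ is a corner cell of the block and lies in the same half. Hence no corner of $c_0$ is a terminal, and both side cells of $c_0$ are merging switches. The argument above then applies to each of them, and places $z_q$ on both sides of $O$. This is a contradiction. ∎

### 5.3 Correctness and Running Time

*Proof of Theorem 1.4.* We run phases until one stops in Step 1. At that point, all $q$ flips of the phase have split a cycle. By Lemma 5.1, $(F_q,R_q)$ is a certificate, and its value is $(c(F)+q)-q=c(F)$. By Lemma 4.4, no equivalent factor has fewer cycles than $F$.

Every other phase decreases the number of cycles by Lemma 5.3, so there are at most $n$ phases. Within a phase, every iteration except the last increases the number of cycles, so there are at most $n$ iterations.

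An iteration takes $O(n)$ time. We label the cycles, and find the last cells of all strips by scanning the rows and columns in both directions. Using the stored labels of $F_0,\ldots,F_q$, an augmentation takes $O(n^2)$ time. The total is $O(n^3)$. ∎

## 6 Holes and Paths

### 6.1 Enumerating the Classes

**Lemma 6.1.** *Suppose that $G$ has $h$ holes. In time $2^{O(h)}n^{h/2+2}$, one can compute a list of $2^{O(h)}n^{h/2}$ factors such that every factor is equivalent to one on the list.*

*Proof.* Since $G$ is bipartite, a maximum flow computation finds a factor $F^*$ in time $O(n^2)$, or shows that there is none. Orient every edge of $G$ from one fixed color class to the other.

For every factor $H$, the vector $H-F^*$ is an integer circulation. So there is a unique integer function $\pi_H$ on the faces, equal to $0$ on the outer face, such that
$$H(e)-F^*(e)=\pi_H(\mathrm{left}(e))-\pi_H(\mathrm{right}(e))\qquad\text{for all } e\in E(G).$$
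Conversely, an integer function $\pi$ on the faces defines a factor exactly when these differences lie in $\{0,1\}$ for $e\notin F^*$ and in $\{-1,0\}$ for $e\in F^*$.

The circulation around a full cell $c$ is $\pm\chi_c$. Hence two factors whose potentials agree on all holes are equivalent. For prescribed values on the holes, the conditions above form a system of difference constraints. The Bellman–Ford algorithm solves it in time $O(n^2)$.

It remains to bound the number of prescriptions that must be tried. Let $b=\lfloor\sqrt n\rfloor+1$. Every hole contains a non-full cell. Choose a leftmost one in each hole, and order the holes from left to right by these cells.

The $b\times b$ block immediately to the left of a chosen cell has more than $n$ cells, so it contains a non-full cell. This cell lies in the outer face or in an earlier hole. It is at most $2b$ steps from the chosen cell, and the potential changes by at most one per step. Thus, given the values on the earlier holes, at most $4b+1$ values are possible on the next hole. Altogether we try at most $(4b+1)^h=2^{O(h)}n^{h/2}$ prescriptions. ∎

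Applying Theorem 1.4 to every factor on the list gives the following.

**Corollary 6.2.** *In a connected grid graph with $h$ holes, with or without terminals, a factor with the minimum number of cycles can be found, if a factor exists, in time $2^{O(h)}n^{h/2+3}$.*

### 6.2 Proofs of the Main Results

Deleting a connected set of vertices merges the faces incident with it and leaves all other faces unchanged. It therefore increases the number of holes by at most one. Disconnected graphs are rejected throughout.

*Proof of Theorem 1.2.* For Hamiltonian Cycle, apply Corollary 6.2 without terminals.

For Hamiltonian Path, we use brute force if $n<52$. Otherwise, consider a Hamiltonian path $v_1,\ldots,v_n$ between the prescribed endpoints. Only $48$ lattice points other than $v_{n-1}$ lie within $\ell_\infty$-distance $3$ of $v_{n-1}$. So there is an index $i$ with $2\le i\le50$ such that $\|v_i-v_{n-1}\|_\infty\ge4$.

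We try all choices of $i$, of the path $v_1,\ldots,v_i$, and of the neighbor $v_{n-1}$ of $v_n$, for which these vertices are distinct and the distance condition holds. The number of choices is bounded by a constant.

For each choice, delete $v_1,\ldots,v_{i-1}$ and $v_n$. Make $v_i$ and $v_{n-1}$ the terminals, with stubs $v_iv_{i-1}$ and $v_{n-1}v_n$. The resulting grid graph has at most $h+2$ holes. It has a factor with one cycle if and only if the chosen vertices extend to the required Hamiltonian path. By Corollary 6.2, we can decide this in time $2^{O(h)}n^{(h+2)/2+3}=2^{O(h)}n^{h/2+4}$. ∎

*Proof of Theorem 1.1.* Apply Theorem 1.2 with $h=0$. If the endpoints are not prescribed, try all $O(n^2)$ pairs. ∎

*Proof of Corollary 1.3.* Try all sets of $k$ unused vertices, of which there are at most $n^k$. Deleting such a set leaves a grid graph with at most $h+k$ holes. Apply Theorem 1.2 to this graph, trying all pairs of endpoints in the case of a path. ∎

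## References

1. E. M. Arkin, S. P. Fekete, K. Islam, H. Meijer, J. S. B. Mitchell, Y. Núñez-Rodríguez, V. Polishchuk, D. Rappaport and H. Xiao. Not being (super)thin or solid is hard: A study of grid Hamiltonicity. *Computational Geometry*, 42(6–7):582–605, 2009.
2. A. Asgharian Sardroud and A. Bagheri. Unit-length embedding of cycles and paths on grid graphs. arXiv:1410.2388, 2014.
3. A. Asgharian Sardroud and A. Bagheri. An approximation algorithm for the longest cycle problem in solid grid graphs. arXiv:1502.07085, 2015.
4. C. Chen and D. Xu. Hamiltonian cycle construction in rectangular grid graphs with three-stacked triangular holes. arXiv:2611.00364, 2026.
5. S. Gupta, G. Sa'ar and M. Zehavi. Grid recognition: Classical and parameterized computational perspectives. arXiv:2106.16180, 2021.
6. A. Itai, C. H. Papadimitriou and J. L. Szwarcfiter. Hamilton paths in grid graphs. *SIAM Journal on Computing*, 11(4):676–686, 1982.
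7. F. Keshavarz-Kohjerdi and A. Bagheri. Hamiltonian paths in two classes of grid graphs. arXiv:1107.1780, 2011.
8. F. Keshavarz-Kohjerdi and A. Bagheri. Hamiltonian paths in C-shaped grid graphs. arXiv:1602.07407, 2016.
9. F. Keshavarz-Kohjerdi and A. Bagheri. A linear-time algorithm for finding Hamiltonian $(s,t)$-paths in even-sized rectangular grid graphs with a rectangular hole. *Theoretical Computer Science*, 2017.
10. S. Khuller, J. Naor and P. Klein. The lattice structure of flow in planar graphs. *SIAM Journal on Discrete Mathematics*, 6(3):477–490, 1993.
11. E. L. Lawler. Matroid intersection algorithms. *Mathematical Programming*, 9:31–56, 1975.
12. W. P. Thurston. Conway's tiling groups. *American Mathematical Monthly*, 97(8):757–773, 1990.
13. C. Umans and W. Lenhart. Hamiltonian cycles in solid grid graphs. In *Proceedings of the 38th Annual Symposium on Foundations of Computer Science (FOCS)*, pages 496–505, 1997.
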